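\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheoremstyle{standard}{7pt}{3pt}{\rm}{}{\scshape}{:}{0.5em}{}
\theoremstyle{standard}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\apex}{ap}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[The defectivity gap]{On the defectivity gap of equivariant vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

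\begin{abstract}
General fibers of an equivariant vector bundle in an irreducible module are independent or span the module, except in a gap around the parameter count. We find the exact size of this gap and all defects that can occur in it. We then prove that the gap is absent for every bundle of ranks at most $N$ in a space of forms of dimension at least $(2N)^8$, and likewise for modules of classical groups in a stable range. This has consequences for joins, Fröberg's conjecture, fat points and mixture distributions.
\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}\label{sec:intro}
Many interpolation problems ask whether general members of some families of subspaces are as independent as their dimensions permit. Tangent spaces lead to secant varieties and joins, graded pieces of principal ideals to Fröberg's conjecture, and osculating spaces to fat points.

Taveira Blomenhofer and Casarotti \cite{BC25} treat these problems together. Let $V$ be an irreducible $G$-module, and let $E$ be an equivariant $V$-embedded vector bundle of ranks $N_1\ge\dots\ge N_k$ on the components of $X=X_1\cup\dots\cup X_k$. Choose $\alpha_i$ general fibers over each $X_i$. Their main theorem says that the sum of these fibers is direct if
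\begin{align}\label{eq:BC}
\alpha_1N_1+\dots+\alpha_iN_i+N_1(N_i-1)<\dim V\qquad(i=1,\dots,k).
\end{align}
They also show that the sum is $V$ if all $\alpha_i\ge N_1$ and $\sum\alpha_iN_i>\dim V+(N_1-1)\sum N_i$. Between the two criteria lies a gap. We determine how large the gap must be in general, and we remove it for two large classes of modules. Put $N=N_1$.

\medskip\noindent
\textbf{The optimal gap.} Suppose that the fibers satisfy exactly $\kappa\ge1$ independent linear relations and that their sum has codimension $\gamma\ge1$. We prove that
\begin{align}\label{eq:main}
\lceil2\sqrt\kappa\,\rceil+\lceil2\sqrt\gamma\,\rceil\le2N,
\end{align}
and that every pair $(\kappa,\gamma)$ allowed by \eqref{eq:main} occurs. Hence the sum has the expected dimension whenever $|\sum\alpha_iN_i-\dim V|\ge(N-1)^2$, regardless of the number of components and of the size of the $\alpha_i$. We also find the best constant for each step of \eqref{eq:BC}.

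\medskip\noindent
\textbf{Spaces of forms.} Let $V=S^d(\C^n)$ and $G=\GL_n$. If $\dim V\ge(2N)^8$, then every equivariant bundle has the expected dimension for \emph{every} $\alpha$. The same holds if $\dim V\ge C_dN^3$, where $C_d$ depends only on $d$. Nothing is assumed about the fibers beyond their dimension. In particular, they need not be tangent spaces or come from subschemes, and they may all belong to different families.

\medskip\noindent
\textbf{Classical groups.} Fix a partition $\lambda$ with $|\lambda|\ge3$. The same conclusion holds in the module of highest weight $\lambda$ of any classical group of rank at least $C_\lambda N$.

\medskip
The last two results cannot extend to arbitrary irreducible modules, since the examples attaining \eqref{eq:main} exist in arbitrarily large dimension. The natural guess is that $\dim V\ge CN^2$ suffices for all irreducible modules of simple groups. We do not prove this; see Remark~\ref{rem:exponent}.

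\subsection{Techniques}
The stationarity argument of \cite{BC23,BC25} adds fibers until they span $V$. We use it to bound $\gamma$ by a product of two marginal contributions of single fibers. We then \emph{remove} fibers greedily, which gives \eqref{eq:main}. Under a stability condition, the proof also works when the submodules of $V$ merely form a chain.

This extension applies to $S^d(\C^n)/S^d(Y)$, for a subspace $Y\subset\C^n$, as a module over the stabilizer of $Y$. We degenerate $2N^2$ of the fibers so that each of them may, but need not, hand over one vector to $S^d(Y)$. The freedom to choose which ones do so is larger than the gap, and it makes the count exact in the submodule and in the quotient.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the stationarity lemma. Section~\ref{sec:gap} proves \eqref{eq:main} in Theorem~\ref{thm:gap}, the optimal form of \eqref{eq:BC} in Theorem~\ref{thm:chain}, and their sharpness. The gap is closed in Section~\ref{sec:closing}, see Theorems~\ref{thm:forms} and~\ref{thm:classical}. Applications follow in Section~\ref{sec:applications}.

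\subsection{Related work}
Stationarity arguments go back to Ådlandsvik \cite{Adl} and Nenashev \cite{Nen}, and were put in equivariant form in \cite{BC23}. The count in Theorem~\ref{thm:chain}(a) is Ådlandsvik's, transferred to bundles. Abo, Brambilla, Galuppi and Oneto \cite{ABGO} combined \cite{BC23} with the Horace method to close the gap for tangent bundles of Segre--Veronese varieties with all degrees at least three. That combination is a model for ours.

Alexander and Hirschowitz \cite{AH} proved that general fat points of bounded multiplicity on a fixed variety have maximal rank in large degree. The degeneration with one-dimensional traces in Section~\ref{sec:closing} is a linear-algebra version of their differential Horace lemma; see also \cite{Evain} for monomial schemes. Boij, Dannetun and Lundqvist \cite{BDL} proved Fröberg's conjecture up to degree $2e-1$ for general forms of one degree $e$ in sufficiently many variables. For that particular bundle their range is wider than ours.

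Jezernik and Špenko \cite{JS25,JS26} study how many translates of one subspace are needed to span an irreducible module. They show that the parameter count is correct up to a logarithmic factor, and that it is exact for $\mathrm{SL}_2$. The standard reduction to Borel-stable subspaces is also used in \cite{JS25}.

\section{Preliminaries}\label{sec:prelim}
Throughout, a group $G$ acts linearly on a finite-dimensional complex vector space $V$.

\begin{defi}
A \emph{family} of rank $\nu$ is an irreducible $G$-invariant subvariety of $\Gr(\nu,V)$. A \emph{system} is a finite list $\cS=(\cE_1,\dots,\cE_r)$ of families, of ranks $\nu_1,\dots,\nu_r$, with repetitions allowed. For general $E_i\in\cE_i$ we write $L_\cS=E_1+\dots+E_r$ and
\[
\kappa(\cS)=\textstyle\sum\nu_i-\dim L_\cS,\qquad\gamma(\cS)=\dim V-\dim L_\cS.
\]
The system is \emph{nondefective} if $\kappa=0$, \emph{filling} if $\gamma=0$, and \emph{of expected dimension} if one of the two holds. A \emph{duplication} appends another copy of one of the $\cE_i$.
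\end{defi}

Note that $\kappa-\gamma=\sum\nu_i-\dim V$. Let $E$ be an equivariant $V$-embedded bundle on $X_1\cup\dots\cup X_k$. We always assume that each $X_i$ is $G$-invariant, which is automatic for connected $G$. The fibers over $X_i$ are then dense in a family of rank $N_i$. Repeating this family $\alpha_i$ times, for each $i$, gives a system. As in \cite{BC25}, we call $E$ \emph{$\alpha$-nondefective} or \emph{$\alpha$-filling} if this system is nondefective or filling.

\subsection{Apices and stationarity}
Let $\mathcal U\subseteq\prod\cE_i$ be the open set where $\sum E_i$ has maximal dimension. The \emph{apex} $\apex(\cS)$ is the intersection of the spaces $\sum E_i$ over $\mathcal U$. It is a submodule of $V$. Containing a fixed vector is a closed condition on $\mathcal U$, so any dense subset of $\mathcal U$ gives the same intersection. In particular, $\apex(\cT)\subseteq\apex(\cS)$ for every subsystem $\cT$.

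For a submodule $M$, the images of general members of the $\cE_i$ define a system $\cS/M$ in $V/M$. If $M=\apex(\cS)$, then $\apex(\cS/M)=0$.

The following is the stationarity lemma of \cite{BC23,BC25}, in the form that we need.

\begin{lemma}\label{lem:stat}
Let $Y\subseteq V$ be a fixed subspace with $a:=\dim(L_\cS\cap Y)>0$. If no single duplication increases this dimension, then $\apex(\cS)\cap Y\ne0$. Hence at most $\dim Y-a$ duplications turn $\cS$ into a system whose apex meets $Y$ nontrivially.
\end{lemma}
\begin{proof}
Take two general members $(E_i)$ and $(E_i')$ of $\prod\cE_i$, and replace $E_i$ by $E_i'$ one index at a time. The spans before and after a replacement both lie in the span that uses $E_i$ and $E_i'$ together. All three meet $Y$ in dimension $a$, so they meet it in the same subspace. Thus $Y\cap\sum E_i$ lies in $\sum E_i'$ for general $(E_i')$, and hence in the apex. For the last claim, duplicate as long as this increases the intersection with $Y$.
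\end{proof}

\section{The optimal gap}\label{sec:gap}
We work in the generality required in Section~\ref{sec:closing}.

\begin{defi}
A system is \emph{$N$-stable} if its ranks are at most $N$, the submodules of $V$ form a chain, and general $E_i\in\cE_i$ satisfy
\[
\textstyle\sum_i\dim(E_i\cap M)\le\dim M-N^3\qquad\text{for every submodule }0\ne M\ne V.
\]
\end{defi}

Subsystems of an $N$-stable system are $N$-stable. If $V$ is irreducible, then every system of ranks at most $N$ is $N$-stable. In that case Lemma~\ref{lem:apex-fills} is trivial and Lemma~\ref{lem:zero-apex} is not needed.

\begin{lemma}\label{lem:zero-apex}
Suppose that the submodules of $V$ form a chain. If $\cS$ has ranks at most $N$ and $\apex(\cS)=0$, then $\kappa(\cS)\le N(N-1)^2$.
\end{lemma}
\begin{proof}
Let $\cT$ be a maximal nondefective subsystem and $J$ the set of remaining indices, which we may assume nonempty. Then $E_j\cap L_\cT\ne0$ for $j\in J$. Let $M_j$ be the smallest submodule that meets a general $E_j$ nontrivially, and let $M=M_{j_0}$ be the largest of these. Apply Lemma~\ref{lem:stat} to $\cT$ and $Y=E_{j_0}$. After at most $N-1$ duplications the apex meets $E_{j_0}$, so it contains $M$. Therefore $L_\cT\cap M$ has codimension at most $N(N-1)$ in $M$.

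Now add the $E_j$, $j\in J$, one at a time. Each step enlarges the intersection of the span with $M$. Otherwise, the current span would contain $E_j\cap M$ for all general $E_j$. These intersections generate a fixed nonzero submodule, which would then lie in $\apex(\cS)$. Thus $|J|\le N(N-1)$, and each step adds at most $N-1$ to $\kappa$.
\end{proof}

\begin{lemma}\label{lem:apex-fills}
Let $\cS'$ arise from an $N$-stable system by at most $N-1$ duplications. If $\apex(\cS')\ne0$, then $\cS'$ is filling.
\end{lemma}
\begin{proof}
Suppose that $M=\apex(\cS')$ is neither $0$ nor $V$. Summing over $\cS'$ and applying Lemma~\ref{lem:zero-apex} to $\cS'/M$, we obtain the contradiction
\begin{align*}
\dim M&=\dim L_{\cS'}-\dim L_{\cS'/M}\le\textstyle\sum_i\dim(E_i\cap M)+\kappa(\cS'/M)\\
&\le\dim M-N^3+N(N-1)+N(N-1)^2=\dim M-N^2.\qedhere
\end{align*}
\end{proof}

Write $\cS\setminus i$ for the system without $\cE_i$, and let $\rho_i=\dim L_\cS-\dim L_{\cS\setminus i}$ be the marginal contribution of $E_i$. Then $\dim(E_i\cap L_{\cS\setminus i})=\nu_i-\rho_i$, and
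\begin{align}\label{eq:remove}
\gamma(\cS\setminus i)=\gamma(\cS)+\rho_i,\qquad\kappa(\cS\setminus i)=\kappa(\cS)-(\nu_i-\rho_i).
\end{align}

\begin{lemma}\label{lem:product}
If $\cS$ is $N$-stable and $\rho_j<\nu_j$, then $\gamma(\cS)\le\rho_j\cdot\max_{i\ne j}\rho_i$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:stat} to $\cS\setminus j$ and $Y=E_j$. At most $\rho_j\le N-1$ duplications produce a nonzero apex, and hence a filling system by Lemma~\ref{lem:apex-fills}. The same duplications make $\cS$ filling. A further general member of $\cE_i$ adds $\rho_i$ dimensions to $L_{\cS\setminus i}$, so it adds at most $\rho_i$ to any larger space.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $\cS$ be $N$-stable, for instance any system of ranks at most $N$ in an irreducible module. If $\cS$ is not of expected dimension, then
\[
\lceil2\sqrt\kappa\,\rceil+\lceil2\sqrt\gamma\,\rceil\le2N.
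\]
In particular, we then have $\kappa+\gamma\le N^2$ and $|\sum\nu_i-\dim V|<(N-1)^2$.
\end{theorem}
\begin{proof}
Put $q(s)=\lfloor s^2/4\rfloor$. For integers $x,s\ge0$, the conditions $\lceil2\sqrt x\,\rceil\le s$ and $x\le q(s)$ are equivalent. Moreover, $q(s)=q(s-1)+\lfloor s/2\rfloor$.

We use induction on the number of families. If $\rho_i=\nu_i$ for some $i$, then removing $\cE_i$ keeps $\kappa$ and does not decrease $\gamma$, so we are done. Otherwise, choose $i$ with $\rho_i$ maximal, and let $s=\lceil2\sqrt\gamma\,\rceil$. Lemma~\ref{lem:product} gives $\gamma\le\rho_i^2$, so
\[
\lceil s/2\rceil\le\rho_i\le N-1.
\]
By \eqref{eq:remove}, $\gamma(\cS\setminus i)>q(s-1)+\lfloor s/2\rfloor=q(s)$. Therefore $\kappa(\cS\setminus i)\le q(2N-s-1)$: this is trivial if $\cS\setminus i$ is nondefective, and holds by induction if not. Using \eqref{eq:remove} again,
\[
\kappa\le q(2N-s-1)+N-\lceil s/2\rceil=q(2N-s).
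\]
This is the claimed inequality. It implies $\sqrt\kappa+\sqrt\gamma\le N$ and $1\le\kappa,\gamma\le(N-1)^2$, which gives the remaining assertions.
\end{proof}

\subsection{Bundles of unequal ranks}
The next theorem implies both criteria of \cite{BC25} quoted in Section~\ref{sec:intro}. We write $\alpha^{(i)}=(\alpha_1,\dots,\alpha_i,0,\dots,0)$.

\begin{theorem}\label{thm:chain}
Let $V$ be irreducible, and let $E$ be an equivariant $V$-embedded bundle of ranks $N_1\ge\dots\ge N_k\ge1$.
\begin{enumerate}[(a)]
\item If $\alpha_1N_1+\binom{N_1-1}{2}\le\dim V$, then $E$ is $\alpha^{(1)}$-nondefective.
\item Let $i\ge2$. If $E$ is $\alpha^{(i-1)}$-nondefective and
\[
\alpha_1N_1+\dots+\alpha_iN_i+(N_1-1)(N_i-1)\le\dim V,
\]
then $E$ is $\alpha^{(i)}$-nondefective.
\item If $\alpha_1N_1+\dots+\alpha_kN_k\ge\dim V+(N_1-1)^2$, then $E$ is $\alpha$-filling.
\end{enumerate}
\end{theorem}
\begin{proof}
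(a) Let $a_t$ be the dimension in which the span of $t$ general fibers over $X_1$ meets one more such fiber. By Lemma~\ref{lem:stat}, once $a_t$ is positive it increases strictly until the span is $V$. If $E$ is $\alpha^{(1)}$-defective, then $a_{\alpha_1-1}\ge1$, and so
\[
\dim V=\sum_{t\ge0}(N_1-a_t)\le(\alpha_1-1)N_1+\binom{N_1}{2}=\alpha_1N_1+\binom{N_1-1}{2}-1.
\]

(b) Suppose that the system $\cS$ of type $\alpha^{(i)}$ is defective, and let $\cT$ be a minimal defective subsystem. It contains a copy of the $i$-th family. By minimality, $\rho_j<\nu_j$ for every family of $\cT$, where $\rho_j$ is computed in $\cT$. Lemma~\ref{lem:product} gives $\gamma(\cS)\le\gamma(\cT)\le(N_i-1)(N_1-1)$. Since $\kappa(\cS)\ge1$, this contradicts the assumed inequality.

(c) This follows from Theorem~\ref{thm:gap}.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
Every pair of positive integers $(\kappa,\gamma)$ satisfying \eqref{eq:main} occurs for systems of ranks at most $N$ in irreducible modules of arbitrarily large dimension. None of the constants $\binom{N_1-1}{2}$, $(N_1-1)(N_i-1)$ and $(N_1-1)^2$ in Theorem~\ref{thm:chain} can be lowered, for any $N_1\ge N_i\ge2$.
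\end{prop}
\begin{proof}
Let $\GL_a\times\GL_b$ act on $\C^a\otimes\C^b$, and let $p\le m\le b$ and $t\le a$. Take $b-p$ general spaces $\C^a\otimes y$ and $t$ general spaces $x_j\otimes U_j$, where $\dim U_j=m$. The quotient by the former is $\C^a\otimes\C^p$, and the latter map onto the independent subspaces $x_j\otimes\C^p$. Hence
\[
\kappa=t(m-p),\qquad\gamma=(a-t)p,
\]
and $b$ may be arbitrarily large.

For $2\le s\le2N-2$, the choice $a=m=N$, $p=\lfloor s/2\rfloor$, $t=N-\lceil s/2\rceil$ gives $(\kappa,\gamma)=(q(2N-s),q(s))$. All smaller pairs occur as well. Indeed, appending the family $\Gr(1,V)$ lowers $\gamma$ by one and keeps $\kappa$. Replacing a family with $\rho_j<\nu_j$ by the family of hyperplanes in its members lowers $\kappa$ by one and keeps $\gamma$.

The case $s=2$ shows that (c) is sharp. For (b), take $a=N_1$, $m=N_i$, $p=N_i-1$ and $t=1$, so that $\kappa=1$ and $\gamma=(N_1-1)(N_i-1)$. For (a), any two spaces $x\cdot\C^{N_1}$ in $S^2(\C^{N_1})$ meet, while $2N_1+\binom{N_1-1}{2}=\dim S^2(\C^{N_1})+1$.
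\end{proof}

\section{Closing the gap}\label{sec:closing}
In this section, $G$ is connected and reductive, $B$ is a Borel subgroup, and $V$ is an irreducible rational module of dimension $D$.

\begin{lemma}\label{lem:borel}
Suppose that any nonzero $B$-stable subspaces $W_1,\dots,W_r$ with $\dim W_i\le N$ and $\sum\dim W_i=D$ have translates $g_iW_i$ that span $V$. Then every system of ranks at most $N$ is of expected dimension.
\end{lemma}
\begin{proof}
Pick one member of each family. Append lines, or pass to subspaces and discard zero spaces, until the dimensions add up to $D$. It suffices to find translates of the resulting spaces that span $V$, since their sum is then also direct. By Borel's fixed point theorem, the orbit closure of each space in its Grassmannian contains a $B$-stable subspace. The claim follows because spanning $V$ is an open condition.
\end{proof}

\subsection{Spaces of forms}

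\begin{theorem}\label{thm:forms}
For each $d$ there is a constant $C_d$ with the following property. Let $G=\GL_n$ and $V=S^d(\C^n)$, and assume that
\[
\text{(i)}\quad\dim V\ge(2N)^8\qquad\text{or}\qquad\text{(ii)}\quad\dim V\ge C_dN^3.
\]
Then every system of ranks at most $N$ is of expected dimension. Thus, for every $\alpha$, an equivariant bundle of ranks at most $N$ is $\alpha$-nondefective or $\alpha$-filling.
\end{theorem}

We identify $V$ with $\C[x_1,\dots,x_n]_d$. A $B$-stable subspace is spanned by monomials, and these are closed under replacing a factor $x_j$ by $x_i$ with $i<j$.

The cases $n=1$ and $d\le1$ are trivial. For $n=2$, the translates of the $B$-stable space of dimension $\nu$ are the spaces $\ell^{d-\nu+1}S^{\nu-1}(\C^2)$. Their annihilators consist of the binary forms with a $\nu$-fold zero at $\ell$. A nonzero binary form of degree $d$ cannot have $d+1$ zeros, so Lemma~\ref{lem:borel} applies.

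From now on, let $n\ge3$ and $d\ge2$. In case (ii) we take $C_d$ as large as needed. Since $n^d\ge D\ge C_d$, this also makes $n$ large in terms of $d$. Put
\[
h=\lfloor n/2\rfloor+1,\qquad h'=n-h,\qquad Y=\langle x_1,\dots,x_h\rangle,\qquad Z=\langle x_{h+1},\dots,x_n\rangle,
\]
so that $1\le h'<h\le h'+2$. The \emph{level} of a monomial is its degree in the variables of $Z$. The monomials of level $j$ span $V_j=S^{d-j}(Y)\otimes S^j(Z)$, and we write $v_j=\dim V_j$. Set $\varepsilon=1/(2N)$ in case (i) and $\varepsilon=1/4$ in case (ii).

We also use $\beta(a,m)=\binom{a+m}{m}=\dim S^m(\C^{a+1})$. This function is symmetric. It satisfies $\beta(a,m+m')\le\beta(a,m)\beta(a,m')$, because multiplication of forms is surjective.

\begin{lemma}\label{lem:levels}
Let $W\ne0$ be $B$-stable with $\dim W\le N$, and let $w_j=\dim(W\cap V_j)$.
\begin{enumerate}[(a)]
\item The ratio $w_j/v_j$ is nonincreasing in $j$. This remains true if $h$ is replaced by $h'$ in the definition of the levels.
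\item Every monomial of $W$ has degree less than $d/2$ in $x_{h'+1},\dots,x_n$.
\item $w_1/v_1\le(1-\varepsilon)\,w_0/v_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is the usual double count behind the LYM inequality. Consider the pairs $(u,u')$ of monomials of $W$, where $u$ has level $j+1$ and $u'=uy/z$ for variables $y\in Y$, $z\in Z$. Give such a pair the weight $\deg_z(u)\deg_y(u')$. Each $u$ receives total weight $(j+1)(d-j-1+h)$, and each $u'$ receives at most $(d-j)(j+h')$. Hence
\begin{align}\label{eq:lym}
(j+1)(d-j-1+h)\,w_{j+1}\le(d-j)(j+h')\,w_j.
\end{align}
Equality holds for $V$ in place of $W$, which proves (a). The value of $h$ played no role.

(b) If a monomial of $W$ has degree $\mu$ in $x_{a+1},\dots,x_n$, then $W$ contains $x_1^{d-\mu}S^\mu\langle x_1,\dots,x_{a+1}\rangle$, so $\beta(a,\mu)\le N$. In case (i), take $a=h'$. Since $n-1\le3h'$, the inequality $\mu\ge d/2$ would give $D\le\beta(3h',2\mu)\le N^6$, which is false. In case (ii), take $a=\lfloor n/4\rfloor\le h'$. If $\mu\ge d/3$, then $N\ge(n/4)^{d/3}/d!$, which contradicts $C_dN^3\le n^d$ for large $C_d$. So in this case even the degree in $x_{a+1},\dots,x_n$ is less than $d/3$.

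(c) In case (i), let $u'$ be a monomial of $W\cap V_0$ with the largest exponent of $x_h$. By (b), this exponent is less than $d/2$. For $y\ne x_h$, no monomial $u'z/y$ lies in $W$, as otherwise $u'x_h/y$ would. So in the count for $j=0$, the monomial $u'$ receives at most $dh'/2$ instead of $dh'$. This gives $w_1/v_1\le(w_0-\frac12)/v_0\le(1-\varepsilon)w_0/v_0$.

In case (ii), count the pairs for $j=0$ without weights, allowing only $y\in\{x_{a+1},\dots,x_h\}$. We get $(h-a)w_1\le\frac d3h'w_0$. Since $(d+h-1)v_1=dh'v_0$, it follows that
\[
\frac{w_1}{v_1}\le\frac{d+h-1}{3(h-a)}\cdot\frac{w_0}{v_0}.
\]
The first factor on the right tends to $2/3$ as $n\to\infty$.
\end{proof}

The next lemma moves $W$ towards $V_0$ so that exactly one basis vector has a pole of highest order.

\begin{lemma}\label{lem:moving}
Let $W$ be as in Lemma~\ref{lem:levels}, with $\nu=\dim W$. There are distinct monomials $b_1,\dots,b_\nu$ of positive level, vectors $y_1,\dots,y_\nu\in V_0$, an integer $m\ge1$, and translates $W(t)$ of $W$, for $t\ne0$, with bases
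\[
b_j+t^{-\mu_j}y_j+O(t)\qquad(j=1,\dots,\nu).
\]
Here $0\le\mu_j<m$ for $j<\nu$, while $\mu_\nu=m$ and $y_\nu$ is a nonzero multiple of $x_1^d$.
\end{lemma}
\begin{proof}
Let $m-1$ be the largest degree in $x_{h'+1},\dots,x_n$ of a monomial of $W$. Then $x_1^{d-m+1}x_{h'+1}^{m-1}\in W$, and $m\le d$ by Lemma~\ref{lem:levels}(b). Permute the variables so that $x_1$ is fixed, $x_2,\dots,x_{h'+1}$ become the variables of $Z$, and $x_{h'+2},\dots,x_n$ become $x_2,\dots,x_h$. Let $W'$ be the image of $W$ and $z$ the image of $x_{h'+1}$. Define $W(t)$ by substituting $x_1\mapsto x_1+tz$ in $W'$.

A monomial $b\in W'$ that involves a variable of $Z$ other than $z$ becomes $b+O(t)$, which has the required shape. The remaining monomials of $W'$ form strings
\[
u\,x_1^{e-j}z^j\qquad(0\le j<m_u),
\]
where $u$ is a monomial in $x_2,\dots,x_h$ and $e=d-\deg u$. For a nonempty string we have $m_u\le m-\deg u\le e$. In particular, $m_u=m$ holds exactly for $u=1$.

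Since $\binom{e-j}{i-j}=\binom ei\binom ij/\binom ej$, the substitution maps the span of a string onto the space of all forms
\[
u\sum_{i=0}^e\binom ei\,p(i)\,t^ix_1^{e-i}z^i,\qquad p\text{ a polynomial of degree less than }m_u.
\]
For $j=1,\dots,m_u$, let $p_j$ be the Lagrange polynomial for the node $j$ among the nodes $1,\dots,m_u$. Its roots are the other nodes, so $p_j(0)\ne0$. Dividing the corresponding form by $\binom ejt^j$ gives
\[
u\,x_1^{e-j}z^j+t^{-j}\tbinom ej^{-1}p_j(0)\,u\,x_1^e+O(t).
\]
These vectors complete the basis. The pole order $m$ occurs only for $u=1$ and $j=m$.
\end{proof}

We write $W^+=\langle b_1,\dots,b_\nu\rangle$ and $W^-=\langle b_1,\dots,b_{\nu-1}\rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Let $W_1,\dots,W_r$ be as in Lemma~\ref{lem:borel}.

\smallskip\noindent
\textbf{Step 1: Estimates.} Put $D'=\sum_{1\le j\le d/2}v_j$ and $D''=\sum_{j>d/2}v_j$. We have $v_1/v_0=dh'/(d+h-1)\ge1/2$. Also, $v_j\ge v_{d-j}$ for $j\le d/2$, because $h>h'$. Hence $3D'\ge v_0+D'\ge D/2$. With $\Delta=\varepsilon D/6-2N^3$, we claim that
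\begin{align}\label{eq:estimates}
v_0\ge N^2,\qquad\varepsilon v_1\ge3N^3,\qquad\max\{\Delta/N,\ \Delta v_d/D\}\ge2N^3.
\end{align}
In case (i), $n-1\le2(h-1)$ gives $v_0\ge\sqrt D\ge16N^4$. So $v_1\ge8N^4$, and clearly $\Delta\ge2N^4$. In case (ii), each $v_j/D$ tends to $\binom dj2^{-d}$ as $n\to\infty$, so \eqref{eq:estimates} holds for large $C_d$.

\smallskip\noindent
\textbf{Step 2: Three groups of spaces.} Choose $s$ maximal such that
\[
c:=v_0-\sum_{i\le s}\dim(W_i\cap V_0)\ge(N-1)^2.
\]
Call $W_1,\dots,W_s$ \emph{inner}, and put $a_j=\sum_{i\le s}\dim(W_i\cap V_j)$. By Lemma~\ref{lem:levels},
\begin{align}\label{eq:inner}
a_j\le(1-\varepsilon)v_j\quad(j\ge1),\qquad a_j=0\quad(j\ge d/2).
\end{align}
The other spaces thus have total dimension at least $\varepsilon v_1\ge3N^3$, so there are at least $3N^2$ of them. Maximality of $s$ now gives $c\le N^2$.

Call the next $2N^2$ spaces \emph{moving}. Their total dimension is at most $2N^3$. Call the rest \emph{outer}, and replace each outer space by its translate under $x_i\mapsto x_{n+1-i}$. Let $f_j$ be the sum of $\dim(W_i\cap V_j)$ over the outer spaces. By Lemma~\ref{lem:levels}(a) for $h'$, and by (b),
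\begin{align}\label{eq:outer}
f_j/v_j\text{ is nondecreasing in }j,\qquad f_j=0\quad(j\le d/2).
\end{align}
Their total dimension $F=\sum f_j$ satisfies
\[
F\ge D-v_0-(1-\varepsilon)D'-2N^3\ge D''+\Delta.
\]
By \eqref{eq:outer}, $f_d/v_d\ge F/D''$. This yields both $f_d-v_d\ge\Delta v_d/D$ and $f_d-v_d\ge\Delta f_d/F$. Every outer space contains $x_n^d$, so $F\le Nf_d$. From \eqref{eq:estimates} we conclude that
\begin{align}\label{eq:top}
f_d-v_d\ge2N^3.
\end{align}

\smallskip\noindent
\textbf{Step 3: Two stable systems.} Let $P\subset\GL_n$ be the stabilizer of $Y$. The $V_j$ are pairwise non-isomorphic irreducible modules of $\GL(Y)\times\GL(Z)$, and $x_1\partial/\partial x_n$ maps $V_j$ nontrivially to $V_{j-1}$ for $j\ge1$. So the $P$-submodules of $\overline V=V/V_0$ form the chain
\[
M_e=(V_0\oplus\dots\oplus V_e)/V_0\qquad(0\le e\le d).
\]
Let $\cR^\pm$ be the system of $P$-orbits of the images in $\overline V$ of the following spaces: the inner $W_i$, the outer $W_i$, and $W_i^\pm$ for each moving $W_i$. The ranks of $\cR^+$ add up to $\dim\overline V+c$. Those of $\cR^-$ add up to $\dim\overline V-(2N^2-c)$.

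We claim that both systems are $N$-stable for $P$. Fix a sign, and let $n_j$ count the monomials of level $j$ in all the listed spaces, with multiplicity. We have to show that $\delta_e:=\sum_{j=1}^e(v_j-n_j)\ge N^3$ for $1\le e<d$.

If $f_e\le v_e$, then \eqref{eq:inner} and \eqref{eq:outer} give $a_j+f_j\le v_j$ for $1\le j\le e$, and $a_1+f_1\le(1-\varepsilon)v_1$. Thus $\delta_e\ge\varepsilon v_1-2N^3\ge N^3$. If $f_e>v_e$, then $f_j>v_j$ for all $j\ge e$, and \eqref{eq:top} gives
\[
\delta_e\ge-c+\sum_{j>e}(n_j-v_j)\ge f_d-v_d-c\ge N^3.
\]
This proves the claim. Both $c$ and $2N^2-c$ are at least $(N-1)^2$. By Theorem~\ref{thm:gap}, $\cR^-$ is nondefective and $\cR^+$ is filling.

\smallskip\noindent
\textbf{Step 4: The degeneration.} Fix general $g_1,\dots,g_r\in P$. Theorem~\ref{thm:gap}, applied to the irreducible $P$-module $V_0$, shows that $A=\sum_{i\le s}g_i(W_i\cap V_0)$ has codimension $c$ in $V_0$. Put $Q=V_0/A$. Since $d$-th powers span $V_0$, any $c$ of the general powers $g_ix_1^d$, with $i$ moving, form a basis of $Q$.

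Each $W_i^+$ has one basis vector more than $W_i^-$. By Step 3 and basis extension, there is a set $I$ of $c$ moving indices with the following property:
\begin{itemize}
\item[$(*)$] $\overline V$ is the direct sum of the images of $g_iW_i$ for $i$ inner or outer, of $g_iW_i^-$ for $i\in I$, and of $g_iW_i^+$ for the other moving $i$.
\end{itemize}
For moving $i$, let $m_i$ be the integer $m$ of Lemma~\ref{lem:moving}. For real $\tau>0$, put $t_i=\tau^{1/m_i}$ if $i\in I$, and $t_i=\tau^{1/(m_i+1)}$ otherwise.

In $V/A=Q\oplus V_1\oplus\dots\oplus V_d$, consider the following vectors. For $i$ inner or outer, apply $g_i$ to the monomials of positive level in $W_i$. For $i$ moving, apply $g_i$ to the basis of $W_i(t_i)$ from Lemma~\ref{lem:moving}. Multiply the $Q$-components of all these vectors by $\tau$, which is an automorphism of $V/A$, and let $\tau\to0$.

All $Q$-components tend to zero, except for the last basis vector of each $i\in I$. There the $Q$-component tends to a nonzero multiple of $g_ix_1^d$, and these $c$ classes form a basis of $Q$. The components in $V_1\oplus\dots\oplus V_d\cong\overline V$ all converge, and by $(*)$ the limits of the non-exceptional vectors form a basis of this space. So the limit vectors form a basis of $V/A$.

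For small $\tau$, the chosen translates of the $W_i$ therefore span $V$ modulo $A$. Their sum also contains $A$, so it equals $V$. Lemma~\ref{lem:borel} completes the proof.
\end{proof}

\begin{remark}\label{rem:exponent}
The exponents $8$ and $3$ cannot be replaced by any number below $2$. Let $d=2e$ and $N=\dim S^e(\C^n)$. Two spaces $f_1S^e(\C^n)$ and $f_2S^e(\C^n)$ share the form $f_1f_2$, although $\dim V$ has order $N^2$ for fixed $e$. Whether the exponent $2$ suffices for all systems is left open.
\end{remark}

\subsection{Classical groups in the stable range}
We first give a criterion that is valid in every irreducible module. We say that subspaces $W_1,\dots,W_s$ of total dimension $\nu$ \emph{admit a pencil} if there are subspaces $F^-\subset F^+$, of dimensions $\nu-1$ and $\nu+1$, such that every $\nu$-dimensional space between them is a limit of direct sums $g_1W_1\oplus\dots\oplus g_sW_s$.

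\begin{prop}\label{prop:pencil}
Let $W_1,\dots,W_r\subseteq V$ have dimensions at most $f$ and total dimension $D$. Suppose that $f^2$ disjoint sublists, each of total dimension less than $f$, admit pencils. Then some translates of the $W_i$ span $V$.
\end{prop}
\begin{proof}
Put $t=f^2$. Take general translates of the $t$ pairs $F_j^-\subset F_j^+$ and of the unused $W_i$. For $I\subseteq\{1,\dots,t\}$, let $L_I$ be the span of the unused spaces, the $F_j^+$ with $j\in I$, and the $F_j^-$ with $j\notin I$.

We use Rado's theorem \cite{Rado} in its deficiency form: for subspaces $H_1,\dots,H_t$ of a vector space, the largest dimension spanned by vectors $u_j\in H_j$ is $\min_I\big(\dim\sum_{j\in I}H_j+t-|I|\big)$. Apply it to the images of the $F_j^+$ in $V/L_\emptyset$. It shows that suitable members of the pencils, together with the unused spaces, span $V$, provided that $\dim L_I+t-|I|\ge D$ for all $I$.

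Suppose that this fails for some $I$. The system defining $L_I$ has ranks at most $f$, adding up to $D+2|I|-t$. It has $\gamma\ge t-|I|+1$, and hence $\kappa\ge|I|+1$. Then $\kappa+\gamma>f^2$, contrary to Theorem~\ref{thm:gap}. Finally, spanning is an open condition, so we may pass from limits to translates.
\end{proof}

\begin{theorem}\label{thm:classical}
For each partition $\lambda$ with $|\lambda|\ge3$ there is a constant $C_\lambda$ with the following property. Let $G$ be $\GL_n$, $\Sp_{2n}$, $\SO_{2n}$ or $\SO_{2n+1}$, and let $V$ have highest weight $\lambda$. If $n\ge C_\lambda N$, then every system of ranks at most $N$ in $V$ is of expected dimension.
\end{theorem}
\begin{proof}
Let $\lambda$ have $\ell$ parts, and put $m=\ell+N$ and $s=1+\prod_i(\lambda_i+1)$. Under the Levi subgroup $\GL_n$, the highest weight vector $v$ generates the Schur module $S_\lambda(\C^n)$, so $D\ge\binom n{|\lambda|}$. For large $C_\lambda$ we thus have $n\ge(s+3)m$ and $D/N\ge s(sN+1)^2$. By Lemma~\ref{lem:borel}, and Proposition~\ref{prop:pencil} with $f=sN+1$, it suffices to show that any $s$ nonzero $B$-stable spaces $W_1,\dots,W_s$ of dimension at most $N$ admit a pencil.

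\smallskip\noindent
\textbf{Step 1: Few variables.} A weight vector of $W_p$ is raised to a nonzero multiple of $v$ by at most $N-1$ simple root operators. Follow the weights of this chain down from $\lambda$. The simple root subtracted at each step is one of the first $\ell$, or is equal or adjacent to an earlier one. Otherwise it would be orthogonal to the current weight, and reflecting in it would produce a weight that is not below $\lambda$. So only the first $m-1$ simple roots occur. Hence $v\in W_p\subseteq S_\lambda(U)$, where $U=\langle e_1,\dots,e_m\rangle$.

\smallskip\noindent
\textbf{Step 2: An intersection of dimension one.} Take further basis vectors $e_1',\dots,e_m'$ of $\C^n$. Let $\varphi_1,\dots,\varphi_{s-1}\colon U\to\C^n$ be the maps $e_i\mapsto e_i+a_ie_i'$, where $a$ runs through the grid $\prod_{i\le m}\{0,\dots,\lambda_i\}$. Let $\varphi_s$ be the map $e_i\mapsto e_i'$. We use the same letters for the induced maps on $S_\lambda$, and put $L_p=\sum_{j\le p}\varphi_jW_j$.

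Let $(\GL_2)^m$ act on the planes $\langle e_i,e_i'\rangle$. The weight space $S_\lambda(U)_\mu$ consists of highest weight vectors for this group. It therefore generates a copy of
\[
S_\lambda(U)_\mu\otimes\bigotimes_iS^{\mu_i}\langle e_i,e_i'\rangle,\qquad\text{in which}\qquad\varphi_pw=w\otimes\bigotimes_i\varphi_p(e_i)^{\mu_i}.
\]
These copies are independent for different $\mu$. Now $(e_i')^{\mu_i}$ lies in the span of the $\lambda_i+1$ powers $(e_i+a_ie_i')^{\mu_i}$ if and only if $\mu_i\le\lambda_i$. This holds for all $i$ exactly when $\mu=\lambda$. Since every $W_p$ is spanned by weight vectors and contains $v$, we obtain $L_{s-1}\cap\varphi_sW_s=\C\,\varphi_sv$.

\smallskip\noindent
\textbf{Step 3: The pencil.} Choose isomorphisms $\psi_p\colon U\to U_p$, for $p\le s+1$, onto spans of disjoint sets of unused basis vectors. On $S_\lambda(U)$, expand
\[
(\varphi_p+t\psi_p)w=\varphi_pw+t\,\partial_pw+O(t^2)\qquad(p\le s).
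\]
The map $\partial_p$ is injective, because substituting $\varphi_p(e_i)$ for $\psi_p(e_i)$ turns $\partial_pw$ into $|\lambda|\varphi_pw$. Its image has degree one in $U_p$ and degree zero in the other $U_j$.

Let $K_p=\{w\in W_p\mid\varphi_pw\in L_{p-1}\}$. Add the translates $(\varphi_p+t\psi_p)W_p$ in order, letting $t\to0$ after each one. By induction on $p$, the sums are direct for small $t\ne0$, and the $p$-th limit is
\[
L_p\oplus\partial_1K_1\oplus\dots\oplus\partial_pK_p.
\]
By Step 2, $K_s=\C v$. The vector $\partial_sv$ depends linearly on $\psi_s$, and we may replace $\psi_s$ by any nonzero combination of $\psi_s$ and $\psi_{s+1}$. The last summand then runs through all lines of a plane, while the others stay fixed. This is a pencil.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Joins and reducible secants}

\begin{cor}\label{cor:joins}
Let $X_1,\dots,X_r$ be irreducible $G$-invariant cones of dimension at most $N$ in an irreducible module $V$, with repetitions allowed. Their join has dimension $\min\{\sum\dim X_i,\dim V\}$ whenever $|\sum\dim X_i-\dim V|\ge(N-1)^2$. Under the hypotheses of Theorem~\ref{thm:forms} or Theorem~\ref{thm:classical}, it always has this dimension.
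\end{cor}
\begin{proof}
The tangent spaces at smooth points of $X_i$ are dense in a family of rank $\dim X_i$. By Terracini's lemma, the dimension of the join equals that of the span of general tangent spaces. Apply Theorems~\ref{thm:gap}, \ref{thm:forms} and~\ref{thm:classical}.
\end{proof}

\subsection{Fröberg's conjecture and fat point schemes}

\begin{cor}\label{cor:froeberg}
Let $0\le\ell<d$, and suppose that $N=\dim S^\ell(\C^n)$ satisfies (i) or (ii) of Theorem~\ref{thm:forms}. For fixed $d>3\ell$, this is the case for all large $n$. For $i=1,\dots,r$, let $f_i$ be a general element of a nonzero irreducible $\GL_n$-invariant cone of forms of degree $d_i$, where $d-\ell\le d_i\le d$. Then
\[
\dim(f_1,\dots,f_r)_d=\min\Big\{\sum_{i=1}^r\dim S^{d-d_i}(\C^n),\ \dim S^d(\C^n)\Big\}.
\]
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:forms} to the families of spaces $f_i\cdot S^{d-d_i}(\C^n)$.
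\end{proof}

The number $r$ is unrestricted, and one may mix general forms, powers and products of different degrees. By apolarity, powers of linear forms give the corresponding statement for fat points: general points of any multiplicities at most $\ell+1$ impose the expected number of conditions in degree $d$.

\subsection{Mixture distributions}
The Gaussian and Laplace moment varieties of degree $d$ are irreducible $\GL_n$-invariant cones in $S^d(\C^n)$, of dimension at most $n(n+3)/2$; see \cite{BC25} for their parametrizations. For fixed $d\ge7$ and large $n$, condition (ii) holds. By Corollary~\ref{cor:joins}, the join of any number of copies of these two varieties then has the expected dimension. Thus, all the way up to the parameter count, the degree-$d$ moments of a general mixture determine the weighted moment forms of its components up to finitely many choices.

\end{document}
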